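\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Nu}{\mathrm{Nu}}
\newcommand{\Pra}{\mathrm{Pr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\begin{frontmatter}
\title{The Cubic Heat Transport Law for Rapidly Rotating\\ Incompressible Viscous Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast the heat flux can grow in rapidly rotating Rayleigh--B\'enard convection. Let $E$ be the Ekman number and $R=\Ra E^{4/3}$ the reduced Rayleigh number. For each $R$, each Prandtl number and all sufficiently small $E$, we construct an exact steady solution of the unforced Boussinesq equations whose Nusselt number is comparable to $1+R^3$. The walls may be no-slip or stress-free. The best exponent previously reached was $3/2$, for an asymptotic model. At infinite Prandtl number with stress-free walls, no solution exceeds the cubic law by more than a constant factor. In particular, the exponent in the upper bound of Grooms and Whitehead is optimal. The solutions come from a modified variational problem, whose minimizers are shown to be isolated and are then continued to the full equations by degree theory.
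\end{abstract}

\begin{keyword}
Rotating Boussinesq equations, heat transport, marginal stability, steady solutions, modified variational method.
\MSC[2020] 35Q35\sep 76U05\sep 76R10.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Our subject is the largest amount of heat that a rapidly rotating layer of viscous fluid can carry when it is heated from below.

In dimensionless variables, such a fluid obeys the Boussinesq equations
\begin{equation}\label{bous}
\left\{\begin{array}{l}
\Pra^{-1}(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)+E^{-1}e_3\times\mathbf u+\nabla p=\Delta\mathbf u+\Ra\,Te_3,\\[1mm]
T_t+\mathbf u\cdot\nabla T=\Delta T,\\[1mm]
\mathrm{div}\,\mathbf u=0,
\end{array}\right.
\end{equation}
for $(x,y,z)\in\Omega:=(\mathbb R/L_1\mathbb Z)\times(\mathbb R/L_2\mathbb Z)\times(0,1)$. Here $\mathbf u$, $p$ and $T$ are the velocity, the pressure and the temperature. The parameters are the Rayleigh number $\Ra>0$, the Ekman number $E>0$ and the Prandtl number $\Pra\in(0,\infty]$. We prescribe
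\begin{equation}\label{bcT}
T|_{z=0}=1,\qquad T|_{z=1}=0,
\end{equation}
together with one of the following conditions at $z=0,1$:
\begin{align}
&\mathbf u=\mathbf 0&&\text{(no-slip)},\label{ns}\\
&\partial_zu_1=\partial_zu_2=u_3=0&&\text{(stress-free)}.\label{sf}
\end{align}
The heat flux is measured by the Nusselt number
\[
\Nu:=1+\limsup_{t\to\infty}\frac1t\int_0^t\langle u_3T\rangle\dd\tau,
\]
where $\langle\cdot\rangle$ is the average over $\Omega$.

The state of rest, with $T=1-z$ and $\Nu=1$, has heavy fluid above light fluid. When $E$ is small, rotation postpones its instability until $\Ra$ is of order $E^{-4/3}$ \cite{Ch}. The natural control parameter is therefore
\[
R:=\Ra\,E^{4/3}.
\]
The limit $E\to0$ at fixed $R$ is formally described by the reduced equations of Julien, Knobloch and Werne \cite{JKW}.

Two laws have been proposed for large $R$; see the survey \cite{ES}. If the flux does not depend on the molecular diffusivities, then $\Nu\sim R^{3/2}$ at fixed $\Pra$ \cite{St,JKRV}. If it is set by marginally stable boundary layers, then $\Nu\sim R^3$ \cite{BG,KSA}. The rigorous results lie at the two ends of this range. For the reduced equations with $\Pra=\infty$, Grooms and Whitehead \cite{GW} proved an upper bound of order $R^3$. Grooms \cite{Gr} showed that solutions of the reduced equations with a single horizontal wave number reach $\Nu\gtrsim R^{3/2}$, and this class was recently revisited in \cite{HMK}. As far as we know, it has remained open whether any solution attains an exponent above $3/2$, even for the reduced equations. We show that the exponent $3$ is attained, by exact solutions of \eqref{bous}.

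\begin{thm}\label{main}
There are absolute constants $c,C>0$ and a continuous function $\mathcal N$ on $(0,\infty)$, with
\begin{equation}\label{cubic}
c(1+R^3)\le\mathcal N(R)\le C(1+R^3),
\end{equation}
such that the following holds. Let $\Pra\in(0,\infty]$ and $L_1,L_2>0$, and choose either \eqref{ns} or \eqref{sf}. For every compact set $I\subset(0,\infty)$ and every $\eta>0$, there is $E_0>0$ such that, whenever $E\le E_0$ and $\Ra E^{4/3}\in I$, the problem \eqref{bous}, \eqref{bcT} with the chosen walls has a smooth steady solution satisfying
\[
|\Nu-\mathcal N(\Ra E^{4/3})|\le\eta .
\]
\end{thm}

In the next statement, $\Nu_{\max}(R,E)$ is the supremum of $\Nu$ over all smooth solutions with $0\le T\le1$ and $\Ra=RE^{-4/3}$. These may be three-dimensional and time-dependent.

\begin{thm}\label{sharp}
Let $\Pra=\infty$ and let the walls be stress-free. There are absolute constants $c,C>0$ such that, for every $R>0$,
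\[
c(1+R^3)\le\liminf_{E\to0}\Nu_{\max}(R,E)\le\limsup_{E\to0}\Nu_{\max}(R,E)\le C(1+R^3).
\]
\end{thm}

\begin{rem}
By Theorem \ref{main}, no bound $\Nu\le C(1+R^\beta)$ with $\beta<3$ can hold uniformly for small $E$, for any Prandtl number and either type of wall. Thus the diffusivity-free law does not bound all solutions. The limiting profiles in Theorem \ref{redthm} are steady solutions of the reduced equations, so the exponent of \cite{GW} is also optimal in its original setting.
\end{rem}

\begin{rem}
The new part of Theorem \ref{sharp} is the lower bound. The upper bound is the analogue for \eqref{bous} of the bound in \cite{GW}, and we include a short proof.
\end{rem}

\begin{rem}
The threshold $E_0$ is not explicit. We do not claim that the solutions are stable, or that they describe typical turbulent flows. For finite $\Pra$ and for no-slip walls, we prove that the cubic law is attained but not that it is maximal.
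\end{rem}

The proof has four steps. (i) For flows independent of $y$, the limit $E\to0$ is a system of ODEs for the Fourier modes, coupled through the mean temperature gradient. This system contains the unknown Nusselt number and is not the Euler--Lagrange system of the natural energy. In Section 2 we replace $R\,\Nu$ by a parameter $s$, minimize the resulting functional, and then recover $s$ from a scalar equation. The minimizer is stable to every admissible wave number, and this forces the cubic law. (ii) In Section 3 we prove that the minimizer is an isolated solution with index one. (iii) In Section 4 we derive estimates for the full equations that are uniform in $E$, and pass to the limit. (iv) Section 5 combines these results by a degree argument.

Step (i) is the modified variational method of Guo and Tice \cite{GT}, in the form used by Jiang, Jiang and Ni \cite{JJN} for the viscous Rayleigh--Taylor instability. There the frozen parameter is the growth rate of a linear mode. Here it is the heat flux of the saturated state. The passage from rescaled solutions to a limit problem, followed by a uniqueness argument, also follows the plan of \cite{JJN}. The link between marginal stability and heat flux goes back to Malkus \cite{Ma}. Mean-field states with many wave numbers were studied formally for rotating layers by Chan \cite{Chan}, and the one-mode form of our ODE system is that of \cite{BZ,Gr}.

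The main new difficulty is in step (ii). Many modes can be marginal at once, and they interact only through the sum of their squares. A linear relation among these squares would produce a continuum of minimizers, which the non-variational terms of \eqref{bous} could destroy. We exclude such relations by continuing the ODEs to imaginary heights, where they degenerate to a billiard in a ball (Lemma \ref{indep}).

We close with some related work. Other upper bounds for rotating convection at infinite Prandtl number are given in \cite{CHP,PWFG}; they deteriorate as $E\to0$ at fixed $R$. Without rotation, there is a large literature on upper bounds; see \cite{DC,OS} and, for recent progress, \cite{CM,DJLW}. Steady non-rotating rolls with large heat flux have been studied by matched asymptotics and numerically \cite{CC,WGD}. A lower bound under stochastic forcing was recently obtained in \cite{FP}.

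\textit{Notation.} Let $D:=(\mathbb R/2\pi\mathbb Z)\times(0,1)$, with coordinates $(X,z)$ and normalized Lebesgue measure. A bar denotes the mean in $X$. The symbol $\|\cdot\|$ is the $L^2$-norm on $D$ or on $(0,1)$. We set
\[
\nabla_\ep=(\partial_X,\ep\partial_z),\qquad\Delta_\ep=\partial_X^2+\ep^2\partial_z^2,\qquad J(f,h)=f_Xh_z-f_zh_X .
\]
The space $L^2_o$ consists of the functions in $L^2(D)$ that are odd in $X$. The space $\mathcal X$ consists of the odd functions in $C(\bar D)$ that vanish at $z=0,1$. For $\Psi\in L^2_o$ we write
\[
\Psi=\sqrt2\sum_{n\ge1}\psi_n(z)\sin nX,\qquad\rho:=\overline{\Psi^2}=\sum_n\psi_n^2,\qquad S(\Psi):=\{n:\psi_n\not\equiv0\}.
\]

\section{Construction of solutions to the reduced problem}

\subsection{The reduced equations}

For $\ep>0$ put $\gamma=\ep^3/E$ and $R_\ep=\Ra\,\ep^4$. We look for steady solutions that are independent of $y$ and $2\pi$-periodic in $X=x/\ep$, of the form
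\begin{equation}\label{ansatz}
\mathbf u=\ep^{-1}\mathbf U,\qquad\mathbf U=(-\ep\Psi_z,V,\Psi_X),\qquad T=\bar T(z)+\ep\theta .
\end{equation}
Here $\Psi$ and $V$ are odd in $X$, and $\theta$ is even with $\bar\theta=0$. Then \eqref{bous} becomes
\begin{equation}\label{scaled}
\left\{\begin{array}{l}
\ep J(\Psi,T)=\Delta_\ep T,\\[1mm]
\ep\Pra^{-1}J(\Psi,V)-\gamma\Psi_z=\Delta_\ep V,\\[1mm]
\ep\Pra^{-1}J(\Psi,\Delta_\ep\Psi)+\gamma V_z=\Delta_\ep^2\Psi+R_\ep\theta_X .
\end{array}\right.
\end{equation}
Let $G=-\bar T'$, and let $N$ denote the Nusselt number. As $(\ep,\gamma,R_\ep)\to(0,1,R)$, we formally obtain
\[
\theta_X=-G\Psi,\quad G(1+\rho)=N,\quad-\Psi_z=V_{XX},\quad V_z=\Psi_{XXXX}+R\theta_X .
\]
These are the steady, $y$-independent reduced equations of \cite{JKW}. In terms of $g=RG$ and $s=RN$, they read
\begin{equation}\label{ode}
-n^{-2}\psi_n''+n^4\psi_n=g\psi_n,\qquad\psi_n(0)=\psi_n(1)=0,\qquad g=\frac{s}{1+\rho},
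\end{equation}
together with the constraint
\begin{equation}\label{constraint}
\int_0^1g\dd z=R .
\end{equation}

\subsection{A family of modified problems}

We now drop \eqref{constraint} and treat $s>0$ as given. Define
\[
Q_n(\phi)=\int_0^1\big(n^{-2}|\phi'|^2+n^4\phi^2\big)\dd z,\qquad Q(\Psi)=\sum_nQ_n(\psi_n).
\]
Let $\mathcal H$ be the Hilbert space of all $\Psi\in L^2_o$ with $\psi_n\in H_0^1(0,1)$ and $Q(\Psi)<\infty$. It embeds compactly in $L^2_o$. Since $\psi_n^2\le2\|\psi_n\|\|\psi_n'\|\le Q_n(\psi_n)$, we have
\begin{equation}\label{sup}
\|\rho\|_{L^\infty}\le Q(\Psi).
\end{equation}

For $\Psi\in L^2_o$, let $K(s,\Psi)=\hat\Psi$ be the solution of
\[
-n^{-2}\hat\psi_n''+n^4\hat\psi_n=\frac{s\psi_n}{1+\rho},\qquad\hat\psi_n(0)=\hat\psi_n(1)=0 .
\]
The map $\Psi\mapsto\Psi/(1+\rho)$ is Lipschitz on $L^2_o$. The solution operator multiplies $\sin nX\sin mz$, $m\in\pi\mathbb N$, by $\mu_{nm}=n^2/(m^2+n^6)$. We have $\sum\mu_{nm}^2<\infty$ and $\sup(n+m)\mu_{nm}<\infty$. Hence $K$ is continuous from $(0,\infty)\times L^2_o$ into $\mathcal H$ and into $\mathcal X$. It sends bounded sets to relatively compact subsets of these two spaces, and to bounded subsets of $H_0^1(D)$.

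The solutions of \eqref{ode} are the fixed points of $K(s,\cdot)$. They are also the critical points of the $C^1$ functional
\[
\mathcal E_s(\Psi)=Q(\Psi)-s\int_0^1\log(1+\rho)\dd z,
\]
because the gradient of $\frac12\mathcal E_s$ in $\mathcal H$ is $\Psi-K(s,\Psi)$. Every solution satisfies
\begin{equation}\label{marg}
Q_n(\psi_n)=\int_0^1g\psi_n^2\dd z,\qquad0<g\le s .
\end{equation}
In particular $n^4<s$ for $n\in S(\Psi)$. So $S(\Psi)$ is finite, $\Psi$ is smooth, and $g(0)=s$.

We say that $g$ is \emph{stable for $n$} if
\begin{equation}\label{stable}
\int_0^1g\phi^2\dd z\le Q_n(\phi)\quad\text{for all }\phi\in H_0^1(0,1).
\end{equation}

\begin{pro}\label{min}
For each $s>0$, the functional $\mathcal E_s$ has a minimizer on $\mathcal H$. For any minimizer, $g$ is stable for every $n\ge1$.
\end{pro}

\begin{proof}
By \eqref{sup}, $\mathcal E_s\ge Q-s\log(1+Q)$. The logarithmic term is continuous on $L^2_o$. Hence a minimizer $\Psi$ exists by the direct method.

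Given $n$, $\phi$ and $t>0$, replace $\psi_n$ by $(\psi_n^2+t\phi^2)^{1/2}$. This changes $\rho$ to $\rho+t\phi^2$. It increases $Q$ by at most $tQ_n(\phi)$, by the convexity inequality for gradients (cf.\ \cite{BBL}). Minimality gives
\[
tQ_n(\phi)\ge s\int_0^1\log\Big(1+\frac{t\phi^2}{1+\rho}\Big)\dd z .
\]
Divide by $t$ and let $t\to0$ to obtain \eqref{stable}.
\end{proof}

\begin{lem}\label{compare}
Let $(\Psi,s,g)$ and $(\tilde\Psi,\tilde s,\tilde g)$ solve \eqref{ode}. Suppose that $g$ is stable for all $n\in S(\tilde\Psi)$, and that $\tilde g$ is stable for all $n\in S(\Psi)$. Then
\begin{equation}\label{mono}
\|g-\tilde g\|^2\le(s-\tilde s)\int_0^1(g-\tilde g)\dd z .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{marg} and \eqref{stable}, $\int\tilde g\rho\le Q(\Psi)=\int g\rho$. Since $\rho=s/g-1$, this means that
\[
\int_0^1(g-\tilde g)\Big(\frac1g-\frac1s\Big)\dd z\ge0 .
\]
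Adding the same inequality with the roles exchanged, we get
\[
\int_0^1\frac{(g-\tilde g)^2}{g\tilde g}\dd z\le\frac{s-\tilde s}{s\tilde s}\int_0^1(g-\tilde g)\dd z .
\]
Now use $g\tilde g\le s\tilde s$.
\end{proof}

\begin{pro}\label{monotone}
All minimizers of $\mathcal E_s$ have the same profile $g=g_s$. The function $\mathcal R(s):=\int_0^1g_s\dd z$ is Lipschitz continuous and strictly increasing.
\end{pro}

\begin{proof}
By Proposition \ref{min}, inequality \eqref{mono} holds for any two minimizers. Taking $s=\tilde s$ gives the first claim. If $s\ne\tilde s$, then $g_s\ne g_{\tilde s}$, because the two functions differ at $z=0$. So $(s-\tilde s)(\mathcal R(s)-\mathcal R(\tilde s))$ is positive. By \eqref{mono}, it is also at least $|\mathcal R(s)-\mathcal R(\tilde s)|^2$.
\end{proof}

\subsection{Cubic growth of the heat flux}

The next lemma is used here with $\ep=0$, and in Section 5 with $\ep>0$.

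\begin{lem}\label{wall}
Let $\kappa>0$, $0<d\le1$ and $0\le\ep\le d^{2/3}$. For $m\in\pi\mathbb N$ put $P_m=\kappa^2+\ep^2m^2$, and let
\[
\theta=\sqrt2\sum_m\theta_m\sin mz,\qquad W=\sqrt2\sum_m\frac{\kappa^2P_m}{P_m^3+m^2}\,\theta_m\sin mz .
\]
Then, with an absolute constant $C_0$,
\[
\frac1d\int_0^d|W\theta|\dd z\le C_0d^{1/3}A^2,\qquad A^2:=\sum_mP_m|\theta_m|^2 .
\]
\end{lem}

\begin{proof}
We have $\|\theta\|\le A/\kappa$ and $\|W\|\le A/\kappa^3$. This proves the claim if $\kappa\ge d^{-1/3}$.

For smaller $\kappa$, the Cauchy--Schwarz inequality gives
\begin{align*}
\|W'\|_{L^\infty}^2&\le2\kappa^4A^2\sum_m\frac{P_m}{P_m^3+m^2}\\
&\le2\kappa^4A^2\sum_m\Big(\frac{\kappa^2}{\kappa^6+m^2}+\frac{\ep^2}{1+\ep^6m^4}\Big)\le C\kappa^4A^2(\kappa^{-1}+\ep^{1/2}).
\end{align*}
Since $W(0)=0$, we have $\|W\|_{L^2(0,d)}\le d^{3/2}\|W'\|_{L^\infty}$. Therefore
\[
\frac1d\int_0^d|W\theta|\dd z\le Cd^{1/2}(\kappa^{1/2}+\kappa\ep^{1/4})A^2\le Cd^{1/3}A^2 .\qedhere
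\]
\end{proof}

\begin{pro}\label{growth}
Let $s>0$, $R=\mathcal R(s)$ and $N=s/R$. Then
\[
c(1+R^3)\le N\le C(1+R^3).
\]
\end{pro}

\begin{proof}
(i) \emph{Lower bound.} Let $0<d\le1/4$. Let $\phi$ be the continuous function that equals $1$ on $[d,2d]$, vanishes outside $(0,3d)$, and is affine on the two remaining intervals. Apply \eqref{stable} with $n=\lceil d^{-1/3}\rceil\le2d^{-1/3}$. This gives
\[
\int_d^{2d}g_s\dd z\le\frac{2}{n^2d}+3n^4d\le50\,d^{-1/3}.
\]
The same estimate holds next to the upper wall. We sum over $d=2^{-2},\dots,2^{-k}$, and use $g_s\le s$ within distance $2^{-k}$ of the walls:
\[
R\le2s\,2^{-k}+C\,2^{k/3}\qquad\text{for all }k\ge2 .
\]
Choosing $2^k$ comparable to $4+s^{3/4}$, we obtain $R\le C(1+s^{1/4})$. Thus $N\ge cR^3$ for large $R$. Also $N\ge1$ for all $R$, since $g_s\le s$.

(ii) \emph{Upper bound.} Let $\Psi$ be a minimizer and $G=g_s/R$. Then $G(1+\rho)=N$ and $\int_0^1G=1$. By \eqref{ode}, the functions $\theta=G\psi_n/n$ and $W=n\psi_n/R$ are related as in Lemma \ref{wall}, with $\kappa=n$ and $\ep=0$. Summing over $n$, we find
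\[
N=\frac1d\int_0^d(G+G\rho)\dd z\le\frac1d+C_0Rd^{1/3}\int_0^1G^2\rho\dd z\le\frac1d+C_0Rd^{1/3}N .
\]
The choice $d=\min\{1,(2C_0R)^{-3}\}$ gives $N\le2/d$.
\end{proof}

We can now restore the constraint \eqref{constraint}.

\begin{thm}\label{redthm}
For each $R>0$ there is a unique $s_*>0$ with $\mathcal R(s_*)=R$. Every minimizer of $\mathcal E_{s_*}$ solves \eqref{ode} and \eqref{constraint}. The function $\mathcal N(R):=s_*/R$ is continuous and satisfies \eqref{cubic}.
\end{thm}

\begin{proof}
Since $\mathcal R(s)\le s$, we have $\mathcal R(s)\to0$ as $s\to0$. By Proposition \ref{growth}, $s\le C\mathcal R(s)(1+\mathcal R(s)^3)$, so $\mathcal R(s)\to\infty$ as $s\to\infty$. By Proposition \ref{monotone}, $\mathcal R$ is therefore a homeomorphism of $(0,\infty)$. The bounds follow from Proposition \ref{growth}.
\end{proof}

\section{Local uniqueness for the reduced equations}

Fix $R>0$, the number $s_*$ of Theorem \ref{redthm}, and a minimizer $\Psi^*$ of $\mathcal E_{s_*}$. Put $g_*=g_{s_*}$. Define
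\[
N(\Psi):=\Big(\int_0^1\frac{\mathrm dz}{1+\rho}\Big)^{-1},\qquad\mathcal F_0(\Psi):=K\big(RN(\Psi),\Psi\big).
\]
The function $N$ is continuous on $L^2_o$, and $1\le N(\Psi)\le1+\|\Psi\|^2$ by Jensen's inequality. Hence $\mathcal F_0$ has the same continuity and compactness properties as $K$. Its fixed points are the solutions of \eqref{ode}, \eqref{constraint}, and $N(\Psi^*)=\mathcal N(R)$.

\begin{thm}\label{index}
There is $\delta>0$ such that $\Psi^*$ is the only fixed point of $\mathcal F_0$ with $\|\Psi-\Psi^*\|\le\delta$. Its Leray--Schauder index in $\mathcal X$ equals $1$.
\end{thm}

Lemma \ref{compare} will determine the sum $\sum\psi_n^2$. To determine the individual terms, we need the following independence property.

\begin{lem}\label{indep}
Let $\lambda_1,\dots,\lambda_k$ be distinct positive numbers, and let $s>\max_i\lambda_i^2$. Let $y=(y_1,\dots,y_k)$ solve
\[
y_i''=\lambda_i\Big(\lambda_i^2-\frac{s}{1+|y|^2}\Big)y_i,\qquad y_i(0)=0,\qquad y_i'(0)>0 .
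\]
If $f(y):=\sum_ic_iy_i^2$ vanishes along this solution for all small $z>0$, then $c_1=\dots=c_k=0$.
\end{lem}

\begin{proof}
(i) \emph{Imaginary heights.} The solution $y$ is odd and analytic near $0$. So $\xi(t):=-\mathrm i\,y(\mathrm it)$ is real for small real $t$, and it satisfies $f(\xi)=0$. With $\Lambda=\mathrm{diag}(\lambda_i)$, it solves
\begin{equation}\label{imag}
\xi''=\frac{s}{h}\Lambda\xi-\Lambda^3\xi,\qquad h=h(\xi):=1-|\xi|^2 .
\end{equation}
We regard \eqref{imag} as a dynamical system in the open unit ball $B\subset\mathbb R^k$. It conserves the quantity
\begin{equation}\label{energy}
\xi'\cdot\Lambda^{-1}\xi'+|\Lambda\xi|^2+s\log h .
\end{equation}
Since $s/h>\lambda_i^2$, the function $|\xi|^2$ is convex along every trajectory. For the same reason, each component of our particular trajectory is positive, increasing and convex for $t>0$. This trajectory therefore tends, in finite time, to a point $a^0\in\partial B$ all of whose coordinates are positive.

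Let $\mathcal Z$ be the set of $(\xi,p)\in B\times\mathbb R^k$ such that the trajectory with position $\xi$ and velocity $p$ lies in $\{f=0\}$. It is invariant under the flow and under $p\mapsto-p$. By analyticity, $\mathcal Z$ is the common zero set of $f$ and its successive derivatives along the flow. These are polynomials divided by powers of $h$. By Hilbert's basis theorem, $\mathcal Z$ is semialgebraic.

(ii) \emph{Accessible points.} Call $a\in\partial B$ accessible if there are $(\xi^j,p^j)\in\mathcal Z$ with
\begin{equation}\label{access}
\xi^j\to a,\qquad|p^j|\to\infty,\qquad p^j/|p^j|\to\omega:=\Lambda a/|\Lambda a| .
\end{equation}
The set of accessible points is closed.

If a trajectory in $\mathcal Z$ tends to $a\in\partial B$ in finite time, then $a$ is accessible. Indeed, \eqref{energy} shows that $|\xi'|\to\infty$. Integrating \eqref{imag}, we then see that $\int h^{-1}\dd t$ diverges and that $\xi'/|\xi'|\to\omega$. In particular, $a^0$ is accessible.

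(iii) \emph{Chords.} Let $a$ be accessible and put $\nu=a\cdot\omega\in(0,1]$. Consider the chord
\[
\ell(\tau)=a-\tau\omega,\qquad0\le\tau\le2\nu .
\]
We claim that $f=0$ on this chord, and that its other endpoint $\ell(2\nu)\in\partial B$ is accessible.

We use the curve selection lemma \cite{BCR}: a point in the closure of a semialgebraic set is the initial point of a real-analytic arc that otherwise lies in the set. Apply it to the image of $\mathcal Z\cap\{p\neq0\}$ under $(\xi,p)\mapsto(\xi,p/|p|,1/|p|)$, at the point $(a,\omega,0)$. Along the arc, both $h$ and $1/|p|$ are comparable to powers of the parameter. So we can choose the sequence in \eqref{access} such that
\begin{equation}\label{poly}
|p^j|^{-2}\log h(\xi^j)\to0 .
\end{equation}
Let $\zeta_j(\tau)$ be the position at time $\tau/|p^j|$ of the trajectory starting from $(\xi^j,-p^j)$. Then $f(\zeta_j)=0$ and
\[
\zeta_j(0)\to a,\qquad\zeta_j'(0)\to-\omega,\qquad|\zeta_j''|\le\frac{C}{|p^j|^2h(\zeta_j)} .
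\]
Let $j$ be large. As long as $\tau\le\nu/4$ and $|\zeta_j'+\omega|\le\nu/8$, we have $\frac{\mathrm d}{\mathrm d\tau}h(\zeta_j)=-2\zeta_j\cdot\zeta_j'\ge\nu$. Hence
\[
\int_0^\tau|\zeta_j''|\le C\nu^{-1}|p^j|^{-2}|\log h(\xi^j)|,
\]
and the right side tends to $0$ by \eqref{poly}. A continuity argument gives $\zeta_j\to\ell$ in $C^1[0,\nu/4]$. On compact parts of the open chord, $h$ is bounded below. So the convergence extends to $C^1[0,\tau_1]$ for every $\tau_1<2\nu$. This proves that $f=0$ on the chord.

Now take $\tau_1\in(3\nu/2,2\nu)$. Since $h(\ell(\tau))=2\nu\tau-\tau^2$, we have $\frac{\mathrm d}{\mathrm d\tau}h(\zeta_j)\le-\nu$ at $\tau=\tau_1$ for large $j$. This inequality persists for $\tau\ge\tau_1$, because $h(\zeta_j)$ is concave. So $h(\zeta_j)$ reaches $0$ in finite time. By \eqref{energy}, $|\zeta_j'|^2\le C(1+|\log h(\zeta_j)|)$ for $\tau\ge\tau_1$. The remaining length of the trajectory is therefore at most
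\[
C\nu^{-1}\int_0^{h(\zeta_j(\tau_1))}(1+|\log h|)^{1/2}\dd h .
\]
Thus the trajectory converges to a point of $\partial B$, which is accessible by (ii). Letting $j\to\infty$ and then $\tau_1\to2\nu$, we obtain accessible points that converge to $\ell(2\nu)$. The claim follows.

(iv) \emph{Conclusion.} Iterating (iii), we obtain accessible points $a^{q+1}=(I-\sigma_q\Lambda)a^q$, $q\ge0$, with $\sigma_q>0$. Moreover $f((I-\sigma\Lambda)a^q)=0$ for $0\le\sigma\le\sigma_q$. Put $\Pi_q(\lambda)=\prod_{l<q}(1-\sigma_l\lambda)$, a polynomial of degree $q$. Comparing powers of $\sigma$, we get
\[
\sum_ic_i(a_i^0)^2\,\lambda_i^e\,\Pi_q(\lambda_i)^2=0\qquad\text{for }e=0,1,2\text{ and all }q\ge0 .
\]
The polynomials $\lambda^e\Pi_q^2$ have every degree, so they span all polynomials. Since the $\lambda_i$ are distinct and $a_i^0>0$, all the $c_i$ vanish.
\end{proof}

\begin{pro}\label{isolated}
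Let $(\Psi,s,g)$ solve \eqref{ode}, and suppose that
\begin{equation}\label{sign}
(s-s_*)\Big(\int_0^1g\dd z-R\Big)\le0 .
\end{equation}
If $\|\Psi-\Psi^*\|+|s-s_*|$ is sufficiently small, then $\Psi=\Psi^*$ and $s=s_*$.
\end{pro}

\begin{proof}
Since $S(\Psi^*)$ is finite, we may assume that $S(\Psi^*)\subset S(\Psi)$. By the continuity of $K$ and \eqref{sup}, $g$ is uniformly close to $g_*$. Also $S(\Psi)$ lies in the finite set $\{n:n^4<s_*+1\}$.

For $n$ in this finite set, consider the Dirichlet operator $-n^{-2}\partial_z^2+n^4-g_*$. Its first eigenvalue is simple, and it is nonnegative by Proposition \ref{min}. Hence its second eigenvalue is positive, and it stays positive when $g_*$ is replaced by $g$. For $n\in S(\Psi)$, the operator with $g$ has the eigenvalue $0$, which must then be the first. So $g$ is stable for all $n\in S(\Psi)$.

Lemma \ref{compare} now applies to $\Psi$ and $\Psi^*$. Together with \eqref{sign}, it gives $g=g_*$. Hence $s=g(0)=s_*$ and $\sum\psi_n^2=\sum(\psi_n^*)^2$.

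For $n\in S(\Psi)$, the functions $\psi_n$ and $\psi_n^*$ solve the same linear equation and vanish at $0$. Thus $\psi_n^*=\beta_n\psi_n$ for some constants $\beta_n$, and
\[
\sum_{n\in S(\Psi)}(1-\beta_n^2)\psi_n^2=0 .
\]
Apply Lemma \ref{indep} to the functions $\pm\psi_n$, $n\in S(\Psi)$, with the numbers $\lambda=n^2$. It gives $\beta_n=\pm1$. Since $\Psi$ is close to $\Psi^*$, every $\beta_n$ equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
Consider the compact homotopy
\[
\Psi\mapsto K(s,\Psi),\qquad s=(1-t)s_*+tRN(\Psi),\qquad0\le t\le1 .
\]
At a fixed point we have $\int_0^1g=s/N(\Psi)$. With $\beta=RN(\Psi)-s_*$, this gives
\[
s-s_*=t\beta,\qquad\int_0^1g\dd z-R=-(1-t)\beta/N(\Psi).
\]
So \eqref{sign} holds. Since $RN(\Psi^*)=s_*$, Proposition \ref{isolated} shows that $\Psi^*$ is the only fixed point in a small $L^2$-ball, for all $t\in[0,1]$. It follows that $\mathcal F_0$ and $K(s_*,\cdot)$ have the same index at $\Psi^*$.

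We now use a theorem of Amann \cite{Am}: if a $C^1$ functional on a Hilbert space has gradient $I-F$ with $F$ compact, then an isolated critical point that is a local minimum has index $1$. Applied to $\frac12\mathcal E_{s_*}$, it shows that the index in $\mathcal H$ is $1$.

Finally, $\mathcal F_0$ maps $L^2_o$ compactly into $\mathcal H$ and into $\mathcal X$, and both spaces embed in $L^2_o$. By the commutativity property of the fixed point index \cite{GD}, the index is the same in all three spaces.
\end{proof}

\section{Energy estimates for the rescaled problem}

We return to \eqref{scaled}, with $0<\ep\le1$ and with $\gamma$ and $R_\ep$ bounded. The constants in this section are independent of $\ep$ unless we say otherwise.

\subsection{Estimates for a frozen velocity}

Given $\Psi\in\mathcal X$, let $T\in H^1(D)$ satisfy \eqref{bcT} and
\begin{equation}\label{weakT}
\int_D\nabla_\ep T\cdot\nabla_\ep\phi+\ep\int_D\Psi J(T,\phi)=0\quad\text{for all }\phi\in H_0^1(D).
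\end{equation}
The second term is a bounded skew form. By the Lax--Milgram lemma, $T$ exists, is unique, and depends continuously on $\Psi$. By uniqueness it is even in $X$. Write $T=\bar T+\ep\theta$ and $G=-\bar T'$. Testing \eqref{weakT} with functions of $z$, and then with $T-(1-z)$, we find a constant $N_\ep$ such that
\begin{equation}\label{flux}
G-\overline{\Psi\theta_X}=N_\ep,\qquad\|G\|^2+\|\nabla_\ep\theta\|^2=N_\ep=1-\int_D\Psi\theta_X .
\end{equation}
In particular $N_\ep\le1+\|\Psi\|N_\ep^{1/2}$, so $N_\ep\le2+\|\Psi\|^2$.

Let $\mathcal V$ be the space of pairs $(\phi,\chi)\in(H^2\cap H_0^1)(D)\times H^1(D)$ that are odd in $X$. In the no-slip case we also require $\phi_z=\chi=0$ at $z=0,1$. To such a pair we associate the field $\boldsymbol\Phi=(-\ep\phi_z,\chi,\phi_X)$. Define $(\tilde\Psi,\tilde V)\in\mathcal V$, with associated field $\tilde{\mathbf U}$, by requiring that
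\begin{multline}\label{weakU}
\int_D\nabla_\ep\tilde{\mathbf U}:\nabla_\ep\boldsymbol\Phi+\gamma\int_D(\tilde V\phi_z+\tilde\Psi\chi_z)\\
+\frac{\ep}{\Pra}\sum_{i=1}^3\int_D\Psi J(\tilde U_i,\Phi_i)=R_\ep\int_D\theta\phi_X
\end{multline}
for all $(\phi,\chi)\in\mathcal V$. The components of $\boldsymbol\Phi$ have zero mean in $X$, so $\|\boldsymbol\Phi\|\le\|\nabla_\ep\boldsymbol\Phi\|$ and the first term is coercive. The next two terms are skew. The Lax--Milgram lemma applies again, and we set
\[
\mathcal F_\ep(\Psi):=\tilde\Psi .
\]

Suppose that $\Psi$ ranges over a set that is bounded in $L^2$. Then \eqref{flux}, and \eqref{weakU} tested with $\tilde{\mathbf U}$, give
\begin{equation}\label{est1}
N_\ep+\|G\|+\|\theta\|+\|\nabla_\ep\theta\|+\|\tilde{\mathbf U}\|+\|\nabla_\ep\tilde{\mathbf U}\|\le C .
\end{equation}
In particular,
\begin{equation}\label{est2}
\|\tilde\Psi_{XX}\|+\ep\|\tilde\Psi_z\|+\ep^2\|\tilde\Psi_{zz}\|+\|\tilde V_X\|+\ep\|\tilde V_z\|\le C .
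\end{equation}
For fixed $\ep$, the map $\mathcal F_\ep:\mathcal X\to\mathcal X$ is thus continuous, and it sends $L^2$-bounded sets to bounded subsets of $H^2(D)$. These are relatively compact in $\mathcal X$.

\subsection{Compactness as $\ep\to0$}

\begin{pro}\label{limit}
Consider a sequence of parameters $(\ep,\gamma,R_\ep)\to(0,1,R)$, numbers $t_\ep\in[0,1]$, and functions $\Psi^\ep\in\mathcal X$ that are bounded in $L^2$ and satisfy
\begin{equation}\label{homotopy}
\Psi^\ep=t_\ep\mathcal F_\ep(\Psi^\ep)+(1-t_\ep)\mathcal F_0(\Psi^\ep).
\end{equation}
Then, along a subsequence, $\Psi^\ep$ converges in $L^2$ to a fixed point $\Psi^0$ of $\mathcal F_0$, and $N_\ep\to N(\Psi^0)$.
\end{pro}

\begin{proof}
We omit the superscript $\ep$, and write $\tilde\Psi=\mathcal F_\ep(\Psi)$ and $\hat\Psi=\mathcal F_0(\Psi)$. The sequence $\hat\Psi$ is bounded in $H_0^1(D)$. By \eqref{est2} and \eqref{homotopy},
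\begin{equation}\label{slice}
\sup_z\overline{\Psi^2}\le2\|\Psi\|\|\Psi_z\|\le C/\ep .
\end{equation}

(i) \emph{Strong convergence.} In \eqref{weakU} take $\phi=0$ and $\chi=\sqrt2\,a(z)\sin nX$. This gives
\begin{equation}\label{bn}
\int_0^1(b_na'+f_na)\dd z=0,\qquad b_n:=\gamma\tilde\psi_n+e_n,
\end{equation}
where $\tilde V_n$ is the $n$-th coefficient of $\tilde V$ and
\begin{align*}
e_n&=\ep^2\tilde V_n'+\frac{\sqrt2\,\ep}{\Pra}\,\overline{\Psi\tilde V_X\sin nX},\\
f_n&=n^2\tilde V_n-\frac{\sqrt2\,n\ep}{\Pra}\,\overline{\Psi\tilde V_z\cos nX}.
\end{align*}
So $b_n'=f_n$. By \eqref{est2} and \eqref{slice}, $\|e_n\|\le C\ep^{1/2}$, and $f_n$ is bounded in $L^1(0,1)$ for each $n$. Thus $b_n$ is bounded in $W^{1,1}(0,1)$, and $\tilde\psi_n$ is relatively compact in $L^2(0,1)$. The bound on $\tilde\Psi_{XX}$ controls the high modes.

Along a subsequence, we therefore have $\tilde\Psi\to\tilde\Psi^0$ and $\Psi\to\Psi^0$ strongly in $L^2$. We may also assume that $N_\ep\to N^0$, and that $G$, $\theta$ and $\tilde V$ converge weakly in $L^2$ to $G^0$, $\theta^0$ and $V^0$.

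Let $w$ be $\theta$ or a component of $\tilde{\mathbf U}$. By \eqref{est1}, both $\ep w_X$ and $\ep w_z$ tend to $0$ weakly in $L^2$. Since $\Psi$ converges strongly,
\begin{equation}\label{null}
\ep\Psi w_X\rightharpoonup0\quad\text{and}\quad\ep\Psi w_z\rightharpoonup0\quad\text{weakly in }L^1(D).
\end{equation}

(ii) \emph{The temperature.} Let $\phi\in C_c^\infty(D)$ with $\bar\phi=0$. After division by $\ep$, \eqref{weakT} reads
\[
\int_D\nabla_\ep\theta\cdot\nabla_\ep\phi+\int_D\Psi G\phi_X+\ep\int_D\Psi J(\theta,\phi)=0 .
\]
By \eqref{null}, the limit is $\int_D(\theta^0_X+G^0\Psi^0)\phi_X=0$. The bracket has zero mean in $X$, so $\theta^0_X=-G^0\Psi^0$. Passing to the limit in the first identity of \eqref{flux}, we get $G^0(1+\rho^0)=N^0$, where $\rho^0=\overline{(\Psi^0)^2}$. Since $\int_0^1G^0=1$, we conclude that
\begin{equation}\label{limG}
N^0=N(\Psi^0),\qquad G^0=N(\Psi^0)/(1+\rho^0).
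\end{equation}

(iii) \emph{The boundary conditions.} By \eqref{null}, $f_n\rightharpoonup n^2V_n^0$ weakly in $L^1(0,1)$. In particular the $f_n$ are equi-integrable. Hence $b_n\to\tilde\psi_n^0$ uniformly on $[0,1]$, and
\begin{equation}\label{limV}
(\tilde\psi_n^0)'=n^2V_n^0 .
\end{equation}
We claim that $\tilde\psi_n^0(0)=\tilde\psi_n^0(1)=0$.

For stress-free walls, \eqref{bn} holds for all $a\in H^1(0,1)$. So $b_n(0)=b_n(1)=0$, and the claim follows.

For no-slip walls, we average over a layer of the Ekman thickness $d=\ep^{3/2}$. Since $\tilde\Psi=\tilde\Psi_z=0$ and $\hat\Psi=0$ at $z=0$, we have
\[
|\tilde\psi_n(z)|\le Cz^{3/2}\ep^{-2},\qquad\|\Psi\|_{L^2(\{z<d\})}\le C(d^2\ep^{-2}+d).
\]
Together with \eqref{est2}, this yields
\[
\frac1d\int_0^d|b_n|\dd z\le C\Big(d^{3/2}\ep^{-2}+\ep d^{-1/2}+\frac\ep d\,(d^2\ep^{-2}+d)\Big)\le C\ep^{1/4}.
\]
By uniform convergence, $\tilde\psi_n^0(0)=0$. The upper wall is treated in the same way.

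(iv) \emph{The limit equation.} In \eqref{weakU} take $\chi=0$ and $\phi=\sqrt2\,a(z)\sin nX$ with $a\in C_c^\infty(0,1)$. The inertial term tends to $0$ by \eqref{null}. Using $\theta_X^0=-G^0\Psi^0$, we obtain
\[
n^4\tilde\psi_n^0-(V_n^0)'=RG^0\psi_n^0 .
\]
With \eqref{limG}, \eqref{limV} and the boundary conditions from (iii), this says that $\tilde\Psi^0=\mathcal F_0(\Psi^0)$. Also $\hat\Psi\to\mathcal F_0(\Psi^0)$ by continuity. Now \eqref{homotopy} gives $\Psi^0=\mathcal F_0(\Psi^0)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}

\subsection{Construction of steady solutions to the full problem}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\mathcal N$ is that of Theorem \ref{redthm}. It is continuous and $I$ is compact. So it suffices to consider a sequence of parameters with $E\to0$ and $\Ra E^{4/3}\to R>0$, and to find, for all late terms, steady solutions with $\Nu\to\mathcal N(R)$.

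Put
\[
\ep=\frac{L_1}{2\pi q},\qquad q=\Big\lceil\frac{L_1}{2\pi E^{1/3}}\Big\rceil .
\]
Then $(\ep,\gamma,R_\ep)\to(0,1,R)$, and fields of the form \eqref{ansatz} are $L_1$-periodic in $x$.

Let $\Psi^*$ and $\delta$ be as in Theorem \ref{index}. Choose $M_\ep$ strictly larger than the supremum of the $\mathcal X$-norms of $\mathcal F_\ep(\Psi)$ and $\mathcal F_0(\Psi)$ over all $\Psi\in\mathcal X$ with $\|\Psi-\Psi^*\|\le\delta$. Set
\[
\mathcal O_\ep=\{\Psi\in\mathcal X:\ \|\Psi-\Psi^*\|<\delta,\ \|\Psi\|_{\mathcal X}<M_\ep\}.
\]
For small $\ep$, equation \eqref{homotopy} has no solution on $\partial\mathcal O_\ep$, for any $t_\ep\in[0,1]$. Indeed, such a solution would satisfy $\|\Psi-\Psi^*\|=\delta$, by the choice of $M_\ep$. A sequence of them would give, by Proposition \ref{limit}, a fixed point of $\mathcal F_0$ at distance $\delta$ from $\Psi^*$. This contradicts Theorem \ref{index}. Therefore
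\[
\deg(I-\mathcal F_\ep,\mathcal O_\ep,0)=\deg(I-\mathcal F_0,\mathcal O_\ep,0)=1,
\]
and $\mathcal F_\ep$ has a fixed point $\Psi^\ep\in\mathcal O_\ep$. By Proposition \ref{limit} and Theorem \ref{index}, $\Psi^\ep\to\Psi^*$ in $L^2$ and $N_\ep\to N(\Psi^*)=\mathcal N(R)$.

It remains to check that these fixed points solve \eqref{bous}. At a fixed point we have $\Psi=\tilde\Psi\in H^2\cap H_0^1$, so $\int_D\Psi J(f,\phi)=\int_DJ(\Psi,f)\phi$. Hence \eqref{weakT} is the weak form of the steady temperature equation. Likewise \eqref{weakU} is the weak form of the steady momentum equation, for solenoidal test fields with the parity of $\mathbf U$. For test fields of the opposite parity, every term vanishes. The omitted term $\Ra\,\bar T(z)e_3$ is a gradient.

So \eqref{ansatz} is an $H^1$ steady solution that depends on two space variables. It is smooth by elliptic regularity for the Stokes and Laplace operators. Finally, \eqref{flux} gives $\Nu=1+\int_D\Psi_X\theta=N_\ep$.
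\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem \ref{sharp}]
Steady solutions satisfy $0\le T\le1$ by the maximum principle. So the lower bound follows from Theorem \ref{main}.

For the upper bound we localize the heat flux near a wall, as in \cite{OS}. Let $\ep=E^{1/3}$ and $d=\min\{1,(2C_0R)^{-3}\}$, and assume that $E\le d^2$. Let $\varpi$ be the vertical vorticity and $\Delta_h=\partial_x^2+\partial_y^2$. For $\Pra=\infty$, the momentum equation implies
\[
\Delta\varpi=-E^{-1}\partial_zu_3,\qquad\Delta^2u_3-E^{-1}\partial_z\varpi=-\Ra\,\Delta_hT,
\]
with $u_3=\partial_z^2u_3=\partial_z\varpi=0$ on the walls.

Fix a horizontal wave vector of length $\kappa/\ep>0$. Expand the corresponding Fourier coefficients of $u_3$ and $T$ in the functions $\sqrt2\sin mz$. With $P_m$ as in Lemma \ref{wall}, we get
\[
(u_3)_m=R\,\ep^{-2}\frac{\kappa^2P_m}{P_m^3+m^2}\,T_m .
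\]
This wave vector contributes $\ep^{-2}\sum_mP_m|T_m|^2$ to $\langle|\nabla T|^2\rangle$. The horizontal mean of $u_3$ is zero. Let a bar now denote the mean in $(x,y)$. Lemma \ref{wall} and Parseval's identity give, at every time,
\begin{equation}\label{local}
\frac1d\int_0^d\overline{u_3T}\dd z\le C_0Rd^{1/3}\langle|\nabla T|^2\rangle\le\frac12\langle|\nabla T|^2\rangle .
\end{equation}

Let $F=\overline{u_3T}-\partial_z\bar T$. The temperature equation yields
\[
\partial_t\bar T=-\partial_zF,\qquad\frac12\frac{\mathrm d}{\mathrm dt}\langle T^2\rangle=F|_{z=0}-\langle|\nabla T|^2\rangle .
\]
Since $0\le T\le1$, the time averages over $(0,t)$ of the three quantities
\[
\int_0^1F\dd z=1+\langle u_3T\rangle,\qquad\frac1d\int_0^dF\dd z,\qquad\langle|\nabla T|^2\rangle
\]
agree up to $O(1/t)$. By \eqref{local}, the second quantity is at most $1/d+\frac12\langle|\nabla T|^2\rangle$. Hence $\Nu\le2/d\le C(1+R^3)$.
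\end{proof}

\end{document}
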